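# A folded Talbot-Lau interferometer: Exact cancellation of Coriolis and gravitational dephasing for broad velocity distributions

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a three-grating near-field interferometer, inertial forces shift the fringes by a velocity dependent amount, which limits the particle mass. We show that this limit disappears if a continuous beam crosses two static gratings twice, once rising and once falling, with the slits parallel to the axis of the earth. In uniform gravity the inertial phase then vanishes for every initial velocity and to all orders in the rotation rate. We derive the quantum signal and find a finite contrast in the high-mass limit, where that of the straight interferometer vanishes even with gravitational Coriolis compensation. The effects of misalignment and gravity gradients are quantified. With $n$ gratings, the response to common vibrations starts at the power $2n-2$ of the frequency, which is optimal.

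# 1 Interferometry with slow and heavy particles

Talbot-Lau interferometers now operate with clusters of about 170,000 amu, and much larger masses are being considered [2,3]. For a mass $m$ and a grating period $d$ the required flight time is set by the Talbot time $T_T=md^2/h$. Heavier particles are therefore more exposed to inertial forces.

Stibor et al. [1] analysed this problem for three gratings separated by $L$. A particle of speed $v$ sees a Coriolis shift $2\Omega_\parallel L^2/v$ and a gravitational shift $g_0\sin\theta\,L^2/v^2$. Here $\Omega_\parallel$ is the rotation rate about the slits, $g_0$ the acceleration of free fall, and $\theta$ the roll angle of the gratings. Averaging over $v$ led them to upper bounds on the mass, their Eqs. (3) and (4).

The best passive remedy we know of is due to Fein et al. [4,5], who choose $\theta$ so that the two shifts balance near one speed $v_0$. Its reach is easily assessed. With $q=v_0/v$ the fringe phase has the form $\Phi_Cq+\Phi_Gq^2$, where $\Phi_C=4\pi\Omega_\parallel L^2/(dv_0)$ and $\Phi_G\propto\sin\theta$. If $q$ is Gaussian with mean 1 and width $\sigma$, the contrast is reduced by

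$$R=(1+4\Phi_G^2\sigma^4)^{-1/4}\exp\left[-\frac{(\Phi_C+2\Phi_G)^2\sigma^2}{2(1+4\Phi_G^2\sigma^4)}\right].\tag{1}$$

The setting $\Phi_G=-\Phi_C/2$ gives $R=(1+\Phi_C^2\sigma^4)^{-1/4}$. No roll angle keeps $R$ finite as $\Phi_C\to\infty$: the prefactor vanishes unless $\Phi_G$ stays bounded, and then the exponential vanishes.

Other remedies need time dependent gratings. Frequency shifts or moving mirrors can cancel the rotation [6–8], but the gravitational phase of a continuous beam still varies as $1/v^2$. Pulsed gratings make the phase non-dispersive for a bunch that stays inside the laser spots [9]. Multi-loop pulse sequences reject accelerations and rotations by their timing [10,11], and they have been used in fountains with two laser beams [12].

Here we let the trajectory itself provide the symmetric timing, separately for each particle. The loop we use has the Ramsey-Bordé shape [13], and the description by Talbot coefficients follows [9,14,15]. The new result is that static gratings can cancel both inertial effects exactly, without velocity selection.

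# 2 The folded Talbot-Lau effect

Let $x$ point east, $y$ along the axis of the earth, and $z$ away from that axis. At latitude $\vartheta$, gravity has the $z$-component $-g=-g_0\cos\vartheta$, and we exclude the poles. Gratings $G_1,\dots,G_n$ lie in the planes $z=h_1<\dots<h_n$, with slits along $y$. For a standing light wave this means an east-west laser beam whose sheet-like focus is tilted by the latitude.

The particles are launched upwards, turn around above $G_n$, and are counted after falling back through $G_1$. In uniform gravity the motion along $y$ separates. The rest is governed by

$$\mathcal H=\frac{(p_x-2m\Omega z)^2}{2m}+\frac{p_z^2}{2m}+mgz ,\tag{2}$$

which contains the rotation rate $\Omega$ of the earth to all orders. The energy per mass $E$ is conserved, and so is $P=p_x/m$ between the gratings.

We make the usual assumptions of near-field theory.

- The beam is stationary and laterally homogeneous, that is, a mixture of states $(P,E)$. Its distribution has a density of compact support, with apex heights $H>h_n$ and $2\Omega|v_x|<g$. It is otherwise arbitrary.
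- The gratings are thin. $G_j$ multiplies the wave by $t_j(x-X_j)$, where $X_j$ is its lateral position and $t_j(x)=\sum_\alpha b^{(j)}_\alpha e^{i\alpha k_jx}$ is even. The wave number $k_j$ may have either sign.
- The function $t_j$ may depend on the particle and its speed, but it is the same at both crossings. The sum $\sum_\alpha|b^{(j)}_\alpha|$ is bounded over the ensemble, as it is for light gratings.
- Between the gratings the wave acquires the eikonal phase $mW_j/\hbar$. With $h_{n+1}=H$,

$$W_j=\int_{h_j}^{h_{j+1}}v_z\,dz,\qquad v_z=\sqrt{2(E-gz)-v_x^2},\qquad v_x=P-2\Omega z .\tag{3}$$

We consider the high-mass limit behind Eq. (4) of [1]. The apparatus, the velocity distribution, the grating profiles and the phases $k_jX_j$ are fixed, while $k_j\propto\lambda$, $m\propto\lambda^2$ and $\lambda\to\infty$. The Talbot time is then constant, and $\Phi_C\propto\lambda$ drives (1) to zero.

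**Main result.** *In this limit the transmitted fraction of the folded interferometer converges to*

$$S=\sum_{\substack{\nu\in\mathbb Z^n\\ \sum_j\nu_jk_j=0}}\Big\langle\prod_{j=1}^n\big[B^{(j)}_{\nu_j}(s_j)\big]^2\Big\rangle\,\exp\Big(-2i\sum_j\nu_jk_jX_j\Big).\tag{4}$$

*The brackets denote the beam average, and the Talbot coefficients*

$$B^{(j)}_\nu(s)=\frac1{d_j}\int_0^{d_j}t_j(x+\tfrac s2)\,t_j^*(x-\tfrac s2)\,e^{-i\nu k_jx}dx,\qquad d_j=\frac{2\pi}{|k_j|},$$

*are real. Their arguments are the path separations*

$$s_j=\frac\hbar m\sum_{i<j}T_i\sum_{l\le i}\nu_lk_l,\qquad T_i=\int_{h_i}^{h_{i+1}}\Big(1+\frac{v_x^2}{v_z^2}\Big)\frac{dz}{v_z}.$$

For a collimated beam $T_i$ is the flight time from $G_i$ to $G_{i+1}$. Equation (4) contains no inertial phase, and every particle contributes a non-negative amount to every Fourier coefficient.

To derive it, number the crossings $a=1,\dots,2n$, so that $G_j$ is met at $a=j$ and $a=2n+1-j$. A path is a list of diffraction orders $\alpha_a$. After crossing $a$ it has received the wave number $Q_a=\sum_{b\le a}\alpha_bk_b$. The action per mass of the following flight is $\tilde W_a$, where $\tilde W_j=\tilde W_{2n-j}=W_j$ for $j<n$ and $\tilde W_n=2W_n$. Up to a common phase, the path has the amplitude

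$$\prod_a b^{(a)}_{\alpha_a}e^{-i\alpha_ak_aX_a}\;\exp\Big[\frac{im}\hbar\sum_{a<2n}\tilde W_a\big(P+\hbar Q_a/m,\,E\big)\Big].$$

Two paths $\alpha,\alpha'$ interfere if they end with the same momentum. Put $\nu_a=\alpha_a-\alpha'_a$ and $\Delta_a=Q_a-Q_a'$, so that $\Delta_0=\Delta_{2n}=0$. Since $\hbar k/m\propto1/\lambda$, a Taylor expansion gives the difference of the propagation phases as $\Phi+\Theta+O(1/\lambda)$, with

$$\Phi=\sum_{j<n}(\Delta_j+\Delta_{2n-j})\,\partial_PW_j+2\Delta_n\,\partial_PW_n,\qquad
\Theta=\frac\hbar{2m}\sum_{a<2n}\Delta_a(Q_a+Q'_a)\,\partial_P^2\tilde W_a .\tag{5}$$

Here $\Phi$ is proportional to $\lambda$, while $\Theta$ is independent of it.

We first show that no nontrivial linear combination of the $\partial_PW_j$ is constant. Let $\Lambda_j=\int_{h_j}^H(v_x/v_z)\,dz$ be the eastward displacement between $G_j$ and the apex, and put $\Lambda_{n+1}=0$. Then $\partial_PW_j=\Lambda_{j+1}-\Lambda_j$, so it suffices to consider $\sum_jc_j\Lambda_j$. Let $J$ be the largest index with $c_J\neq0$. The sum is analytic on the connected domain $H>h_J$. If $E$ is lowered at fixed $P\ne2\Omega h_J$, then $\Lambda_J$ vanishes like $\sqrt{H-h_J}$, while the $\Lambda_j$ with $j<J$ remain analytic. The $E$-derivative of the sum diverges, so the sum is not constant.

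The gradient of a non-constant analytic function is nonzero almost everywhere. Unless all coefficients in $\Phi$ vanish, the variable $\Phi/\lambda$ therefore has a density under the beam distribution, also when that is weighted by the bounded factors of the pair. By the Riemann-Lebesgue lemma such a pair averages to zero. Dominated convergence removes the $O(1/\lambda)$ term. It also allows us to take the limit pair by pair, because the $b^{(j)}_\alpha$ are absolutely summable.

The surviving pairs have $\Delta_n=0$ and $\Delta_{2n-j}=-\Delta_j$. Equivalently,

$$\nu_{2n+1-j}=\nu_j,\qquad\sum_{j\le n}\nu_jk_j=0.\tag{6}$$

For these pairs $\Phi$ vanishes identically in $P$, $E$ and $\Omega$. Exchanging the order of summation in $\Theta$ gives

$$\Theta=\frac12\sum_b(\alpha_b+\alpha_b')k_bs_b,\qquad s_b=\frac\hbar m\sum_{a\ge b}\Delta_a\,\partial_P^2\tilde W_a .$$

The terms of the last sum are odd under $a\to2n-a$, and $\partial_P^2W_i=-T_i$ for $i<n$. Hence $s_b$ takes the value $s_j$ stated above at both crossings of $G_j$.

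At fixed $\nu$ the sum over paths now factorizes. Each crossing contributes $e^{-i\nu_jk_jX_j}$ times

$$\sum_\alpha b^{(j)}_\alpha\,b^{(j)*}_{\alpha-\nu_j}\,e^{i(\alpha-\nu_j/2)k_js_j}=B^{(j)}_{\nu_j}(s_j).$$

The substitution $x\to-x$ shows that this coefficient is real when $t_j$ is even. This proves (4).

The simplest device has two gratings of equal period, $k_1=-k_2=k$, a distance $\Delta h=h_2-h_1$ apart. Let $G_1$ be absorptive, with $A_\ell$ the Fourier coefficients of $|t_1|^2$. Let $G_2$ be the phase grating $t_2=\exp[i\phi\cos^2(\pi x/d)]$. Then (4) becomes

$$S=\sum_\ell\Big\langle A_\ell^2\,J_\ell^2\big(\phi\sin(\pi\ell T_1/T_T)\big)\Big\rangle\,e^{2i\ell k(X_2-X_1)},$$

and the sinusoidal visibility is

$$V=\frac{2\,\big\langle A_1^2\,J_1^2\big(\phi\sin(\pi T_1/T_T)\big)\big\rangle}{\langle A_0^2\rangle}.\tag{7}$$

Particles too slow to reach $G_2$ add only a constant background. Classical deflection would replace the sine by its argument [14], so the usual signature of quantum interference is retained.

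# 3 Inertial forces in the folded setup

## 3.1 Rotation of the earth

The quantity $-\partial_P\tilde W_a$ is the displacement between successive crossings. Summation by parts therefore turns (5) into $\Phi=\sum_a\nu_ak_ax_a$, where the $x_a$ are the crossing points of the classical trajectory. This is the rule for the fringe shift used in [1]. For the fundamental fringe, with all $\nu_j=1$ and $\sum_jk_j=0$, it reads

$$\Phi=\sum_jk_j\big(x_j^\uparrow+x_j^\downarrow\big).\tag{8}$$

The equations $\ddot x=-2\Omega\dot z$ and $\ddot z=-g+2\Omega\dot x$ are invariant under time reversal combined with an east-west reflection. Every trajectory is thus symmetric about its apex $x_0$, so $x_j^\uparrow+x_j^\downarrow=2x_0$ and $\Phi=0$. This holds for all three components of the initial velocity. A similar reciprocity pins the fringe phase of two-terminal electron interferometers [16].

The reduction factors $R_C$ and $R_G$ of [1] are thus replaced by one. Rotation enters (7) only through the speeds and flight times in the Talbot coefficients. For any fixed velocity distribution the visibility tends to the finite value (7), and rotation imposes no mass bound.

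The return flight is essential. If the gratings are crossed only once, the phase is $\Phi=\sum_{j<n}\Delta_j\partial_PW_j$. By the argument of Sec. 2, only pairs with all $\Delta_j=0$ survive, and these carry no fringes. This remains true for $\Omega=0$. Once gravity acts along the beam, a straight interferometer with any number of static gratings therefore loses its contrast in the high-mass limit. A single grating crossed twice gives no fringes either, by (6). Two gratings are the minimum.

## 3.2 Gravitational acceleration and misalignment

We now give the apparatus an arbitrary orientation and evaluate (8) to first order in the rotation rate. Write $\mathbf g=(g_x,g_y,-g)$ and $\boldsymbol\Omega=(\Omega_x,\Omega_y,\Omega_z)$. Let the velocity at the apex, $t=0$, be $(u,w,0)$. Integrating $\ddot{\mathbf r}=\mathbf g-2\boldsymbol\Omega\times\dot{\mathbf r}$ gives

$$x=x_0+ut+\Big(\frac{g_x}2+\Omega_zw\Big)t^2+\frac{\Omega_zg_y+\Omega_yg}3\,t^3,\qquad
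z=H-\frac{gt^2}2\big(1-2\gamma_1-2\gamma_2t\big),$$

with $\gamma_1=(\Omega_yu-\Omega_xw)/g$ and $\gamma_2=(\Omega_yg_x-\Omega_xg_y)/3g$.

Define $\eta$, with the sign of $t$, by $z=H-g\eta^2/2$. The crossings of $G_j$ occur exactly at $\eta=\pm\tau_j$, where

$$\tau_j=\sqrt{2(H-h_j)/g}.$$

To first order $t=\eta(1+\gamma_1+\gamma_2\eta)$, so $x$ is a cubic polynomial in $\eta$. Only its quadratic term contributes to (8):

$$\Phi=K\big(g_x+2\Omega_zw+2g_x\gamma_1+2u\gamma_2\big),\qquad K=\sum_jk_j\tau_j^2=-\frac2g\sum_jk_jh_j .\tag{9}$$

The apex height has dropped out. For two gratings $K=2k\Delta h/g$. A tilt then produces the offset $Kg_x$, which is the same for all particles, unlike the $1/v^2$ shift of the straight setup.

Each remaining term in (9) is a product of the rotation rate, a misalignment angle and a small transverse velocity. The term $2\Omega_zw$ shows why the slits should follow the axis of the earth: with horizontal grating planes, it would remain even for perfect alignment.

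For three gratings with $\sum_jk_j=\sum_jk_jh_j=0$ we have $K=0$. The whole of (9) then vanishes, in any orientation with $g>0$.

## 3.3 Gravity gradients

We return to the aligned apparatus and add an acceleration $\Gamma\mathbf r$, with the origin on $G_1$. The axial symmetry of the earth gives $\Gamma_{xy}=\Gamma_{xz}=0$ for the symmetric tensor $\Gamma$. Choose $\varepsilon\ge\max(2\Omega,\|\Gamma\|^{1/2})$; on earth $\varepsilon=1.8\times10^{-3}\,\mathrm s^{-1}$ will do. Suppose that $|\dot x|\le U$ and $|\mathbf r|\le r_{\max}$ for $|t|\le1.01\,\tau_1$, and that

$$\delta=(\varepsilon U+\varepsilon^2r_{\max})/g\le0.01 .$$

Then the phase (8) obeys, to all orders in $\Omega$ and $\Gamma$,

$$\big|\Phi-K\,\Gamma_{xx}x_0\big|\le4\,\delta\,\varepsilon\,\big(|w|+\varepsilon|x_0|\big)\sum_j|k_j|\tau_j^2 .\tag{10}$$

The leading term is again independent of the launch speed, and it vanishes if $K=0$.

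To prove (10), let $M=\mathrm{diag}(-1,1,1)$. If $\mathbf r(t)$ is a trajectory, so is $M\mathbf r(-t)$. Hence $\boldsymbol\rho(t)=\frac12[\mathbf r(t)-M\mathbf r(-t)]$ solves

$$\ddot{\boldsymbol\rho}=-2\boldsymbol\Omega\times\dot{\boldsymbol\rho}+\Gamma\boldsymbol\rho,\qquad\boldsymbol\rho(0)=(x_0,0,0),\qquad\dot{\boldsymbol\rho}(0)=(0,w,0).$$

The Coriolis force does no work, so $N=|\dot{\boldsymbol\rho}|+\varepsilon|\boldsymbol\rho|$ satisfies $|\dot N|\le\varepsilon N$. From $r_{\max}\ge H=g\tau_1^2/2$ we have $\varepsilon^2\tau_1^2\le2\delta$, and therefore

$$N\le\bar N=1.16\,(|w|+\varepsilon|x_0|).$$

The equation of motion bounds the second, third and fourth derivatives of $\boldsymbol\rho$ by $\varepsilon\bar N$, $2\varepsilon^2\bar N$ and $3\varepsilon^3\bar N$. The component $\rho_x$ is even in $t$, and $\rho_z$ is odd with $\dot\rho_z(0)=0$. Taylor's formula gives

$$\big|\rho_x-x_0-\tfrac12\Gamma_{xx}x_0t^2\big|\le\tfrac18\varepsilon^3\bar Nt^4,\qquad|\rho_z|\le\tfrac13\varepsilon^2\bar N|t|^3 .$$

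Let $G_j$ be crossed at the times $-t_-$ and $t_+$. Since $|\ddot z+g|\le\delta g$, we have $|t_\pm^2-\tau_j^2|\le\delta\tau_j^2/(1-\delta)$. Moreover $z(t_-)-z(t_+)=2\rho_z(t_-)$, while $|z(t_-)-z(t_+)|\ge\frac12(1-\delta)g\,t_-|t_+-t_-|$. It follows that

$$|t_+-t_-|\le\frac{4\varepsilon^2\bar Nt_-^2}{3(1-\delta)g}.$$

Now write $x_j^\uparrow+x_j^\downarrow=2\rho_x(t_-)+x(t_+)-x(t_-)$. This differs from $2x_0+\Gamma_{xx}x_0\tau_j^2$ by the Taylor remainder, by the replacement of $t_-^2$ with $\tau_j^2$, and by at most $U|t_+-t_-|$. In this order, the three errors add up to no more than

$$\Big(\frac12+1+\frac43\Big)\frac{\delta\,\varepsilon\bar N\tau_j^2}{(1-\delta)^2}\le4\,\delta\,\varepsilon\,(|w|+\varepsilon|x_0|)\,\tau_j^2 .$$

Multiplying by $|k_j|$ and summing gives (10).

# 4 Grating vibrations

As in [1], we treat transverse grating displacements $X_j(t)$ along the unperturbed parabola. A particle that reaches its apex at time $t_0$ acquires the phase

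$$\Psi=-\sum_jk_j\big[X_j(t_0-\tau_j)+X_j(t_0+\tau_j)\big].$$

For a constant $C$ choose

$$k_j=C\prod_{i\ne j}\frac{g}{2(h_i-h_j)}=C\prod_{i\neq j}\frac1{\tau_j^2-\tau_i^2}.\tag{11}$$

The first form shows that this choice is independent of the particle speed. It satisfies $\sum_jk_j=0$, and $K=0$ for $n\ge3$. For $n=2$ it is the device of Eq. (7), with $C=2k\Delta h/g$.

As functions of the heights, $k_1,\dots,k_{n-1}$ are linearly independent, because among them only $k_j$ has a pole at $h_j=h_n$. For almost all heights they are therefore rationally independent. Only multiples of $\nu=(1,\dots,1)$ then occur in (4), so there are no spurious loops. With phase gratings at $G_2,\dots,G_n$, the Bessel factor in (7) becomes $\prod_{j\ge2}J_1^2\big(\phi_j\sin(k_js_j/2)\big)$.

Suppose the gratings move rigidly together. Let $Y(t)$ be the eastward displacement of the frame at the position of the particle. Then, for every apex height,

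$$|\Psi|\le\frac{2|C|}{(2n-2)!}\,\max\big|Y^{(2n-2)}\big| .\tag{12}$$

To see this, set $t_0=0$ and consider the divided difference on the $2n$ nodes $\pm\tau_j$. The node $t=\pm\tau_j$ has the weight $[2t\prod_{i\ne j}(\tau_j^2-\tau_i^2)]^{-1}$. Deleting the node $\tau_1$ multiplies the weights by $t-\tau_1$, and deleting $-\tau_1$ multiplies them by $t+\tau_1$. The two resulting sets of weights add up to $k_j/C$. Thus $-\Psi/C$ is a sum of two divided differences of order $2n-2$. Each equals $Y^{(2n-2)}/(2n-2)!$ at some intermediate time, which proves (12). Equality holds for $Y=t^{2n-2}$.

No choice of $n$ static gratings in this geometry achieves a higher order. By (6), every surviving loop has equal weights $\nu_jk_j$ on the way up and down. If it rejected all polynomials of degree $2n-2$, then $\sum_j\nu_jk_j\tau_j^{2r}=0$ would hold for $r=0,\dots,n-1$. This Vandermonde system forces $\nu=0$.

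## 4.1 Common translations

For $Y=X_0\sin(\omega t+\varphi_0)$, the average over $\varphi_0$ multiplies the contribution of each particle by $J_0(2X_0\sum_jk_j\cos\omega\tau_j)$. These contributions are non-negative, and $J_0(\zeta)\ge1-\zeta^2/4$. Equation (12) therefore bounds the reduction factor of the whole beam:

$$R_P\ge1-\left(\frac{|C|\,X_0\,\omega^{2n-2}}{(2n-2)!}\right)^2.\tag{13}$$

With three gratings the loss at low frequencies is of order $\omega^8$. For the straight three-grating setup, Eq. (8) of [1] gives order $\omega^4$.

## 4.2 Common rotations

For an angular oscillation $\theta_0\sin(\omega t+\varphi_0)$, the displacement $Y$ is this angle times a lever arm $D(t)$. The latter is quadratic in $t$, with $|\ddot D|\le g_0$. With $r=2n-2$, Leibniz's rule and (12) give

$$|\Psi|\le\frac{2|C|\theta_0}{r!}\Big[\omega^r\max|D|+r\,\omega^{r-1}\max|\dot D|+\tfrac12r(r-1)\,g_0\,\omega^{r-2}\Big].$$

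For $n\ge3$ this vanishes as $\omega\to0$, even at a fixed angular velocity amplitude $\theta_0\omega$. In the straight setup a finite loss remains in that limit [1]. For $n=2$, slow tilts still move the fringes through the offset $Kg_x$ and must be stabilized.

## 4.3 Uncorrelated motion

Independent harmonic vibrations with amplitudes $X_{0j}$ and frequencies $\omega_j$ give the factor $\prod_jJ_0(2k_jX_{0j}\cos\omega_j\tau_j)$. The tolerable amplitudes are a small fraction of the period, as in [1]. Folding does not relax this requirement, nor does it suppress common vibrations with $\omega\tau_1\gg n$.

The higher order in (12) also has a price. Each additional sinusoidal phase grating multiplies the visibility by at most $\max J_1^2=0.34$, and a given path separation requires a longer flight.

# 5 Estimates for a nanoparticle fountain

Consider $m=10^7$ amu and $d=133$ nm, so that $T_T=0.443$ s. Place $G_2$ one metre vertically above $G_1$, at latitude $48^\circ$. Then $\tau_1^2-\tau_2^2=0.204\ \mathrm s^2$.

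Let the vertical speed at $G_1$ lie anywhere between 5.0 and 6.5 m/s. The apex is at most 2.2 m above $G_1$, and $\tau_2$ ranges from 0.236 to 0.485 s. The ratio $T_1/T_T$ lies between 0.40 and 0.62, with $\sin(\pi T_1/T_T)>0.93$.

The phase $\phi$ is proportional to $1/\tau_2$. If it equals 2.6 for the slowest particles, the Bessel argument in (7) stays between 1.17 and 2.6, where $J_1>0.47$. A depletion grating with at least six absorbed photons at the antinodes has $|A_1/A_0|>0.8$ [9]. Equation (7) then gives

$$V>0.28$$

for any distribution within this range of speeds.

We have used the limiting formula here, which corresponds to the customary resonance approximation [9]. For a transverse velocity spread of 1 mm/s, the discarded pairs carry phases that vary by about $10^4$ rad across the beam.

For transverse velocities up to 2 mm/s and misalignments of 1 mrad, the dispersive part of (9) is below 0.01 rad. For $|x_0|\le1$ mm, Eq. (10) limits the gradient phase to 0.02 rad. The usual tolerances on the relative roll of the gratings and on the angle of incidence [5] still apply.

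Compare a straight horizontal interferometer with the same mass, period and path separation $d/2$. At $v_0=5.75$ m/s it has $\Phi_C=1.4\times10^3$, and the same range of speeds corresponds to $\sigma\approx0.075$. Without compensation no fringes remain. With the compensation of [4], Eq. (1) gives $R=0.35$. For $|A_1/A_0|=0.8$ and the largest possible Talbot coefficient, $\max J_2=0.486$, this leaves $V\approx0.22$.

The straight setup would also need gratings at least 6 cm tall, since the second difference of the three crossing heights varies by 26 cm over these speeds. In the fountain, all speeds share the same vertical line.

The gap widens with mass. For $3\times10^7$ amu at the same speed, the straight setup has $R=0.12$ and $V\approx0.07$. Scaling all times in the fountain by three and all heights by nine leaves (7) unchanged, while the two corrections above stay below 0.2 rad each.

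# 6 Conclusion

The Coriolis and gravitational limits of Talbot-Lau interferometry found in [1] are properties of the straight geometry. Two static gratings, crossed twice and with slits along the axis of the earth, remove both for a continuous beam with a broad velocity distribution. The cancellation holds to all orders in the rotation rate. The contrast (7) remains finite in the limit where gravitational compensation fails.

A third grating also removes the first-order sensitivity to orientation and the leading gravity gradient term. It raises the response to common vibrations from the second to the fourth power of the frequency.

These results are theoretical and assume thin gratings and no decoherence. An experiment will need a slow vertical source, isolation from acoustic noise, and control of the gravity of nearby masses, which need not share the east-west symmetry of the earth.
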